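\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sm}{\mathbf{Sm}_{\C}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\MotSp}{\mathbf{Sp}^{\mathbb{P}^1}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMe}{\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\Hdg}{\mathbf{Hdg}}
\newcommand{\abs}{\mathrm{abs.~Hodge}}
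\newcommand{\mot}{\mathrm{mot}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
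\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{The Beilinson regulator is the universal\\ smooth regulator of a motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the spectrum of maps from an arbitrary effective Voevodsky motive over $\C$, viewed as a presheaf on smooth varieties, to the presheaf of smooth real functions. It is the dual of the absolute Hodge cohomology of the motive. In particular, in weights at least the dimension, every regulator which depends smoothly on parameters in smooth varieties is a linear functional of Beilinson's regulator, and the functional is unique. We also prove an integral version, and we show that maps from a motive to sheaves of holomorphic forms compute the graded pieces of its Hodge filtration. The proof has two parts. Transfers along a ramified double cover force smooth invariants to be pluriharmonic, and a Hartogs argument on the moduli of coherent sheaves forces holomorphic invariants to have logarithmic growth.
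\end{abstract}

\section{Introduction}

Beilinson's regulator for a smooth complex variety $X$ is a homomorphism
\begin{equation}\label{eq:reg}
\reg\colon H^i_{\mot}(X,\Q(n))\to H^i_{\abs}(X,\R(n))
\end{equation}
from the weight $n$ part of $K_{2n-i}(X)\otimes\Q$ to a group of extensions of real mixed Hodge structures \cite{Bei}. If $X$ is a point, then it can be characterized without any Hodge theory. By van Est's theorem the primitive smooth cohomology of $GL(\C)$ has dimension one in each positive odd degree, and its generators give the regulators up to scalars; see \cite{Bur02}. So the regulator of a point is the only one which varies smoothly.

In this paper we extend this characterization to varieties of any dimension, and to motives. Smoothness has to be imposed on chains, since cohomology classes can be rigid. We therefore work with the refinement of \eqref{eq:reg} to a map of spectra, in the form given by Bunke, Nikolaus and Tamme \cite{BNT}. They classify the maps from the motivic $K$-theory spectrum to the spectrum representing absolute Hodge cohomology. Here the target is not prescribed, and we shall see that it is forced.

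Consider the following two presheaves of spectra on the category $\Sm$ of smooth varieties:
\[
\Q(n)^X\colon T\mapsto R\Gamma_{\mot}(X\times T,\Q(n))\ ,\qquad
\cE\colon T\mapsto C^\infty(T(\C),\R)\ .
\]
We call
\[
\Reg^i(X,n):=\pi_0\map(\Q(n)^X[i],\cE)
\]
the group of \emph{smooth regulators}. The maps are just maps of presheaves. We impose no compatibility with transfers or products, and no growth condition. Evaluated at $T=\Spec\C$, a smooth regulator gives a homomorphism $H^i_{\mot}(X,\Q(n))\to\R$.

\begin{thm}\label{thm:varieties}
Let $X$ be a smooth complex variety of pure dimension $d$. For all $n\geq d$ and $i\in\Z$ there is a natural isomorphism
\[
H^i_{\abs}(X,\R(n))^\vee\cong\Reg^i(X,n)\ .
\]
The smooth regulator corresponding to a functional $\phi$ induces the homomorphism $\phi\circ\reg$.
\end{thm}

The uniqueness of $\phi$ cannot be seen on homomorphisms. Already for $(i,n)=(3,2)$ and a very general surface of large degree in $\mathbb{P}^3$, the image of \eqref{eq:reg} does not span the target \cite{MS}. The bound on $n$ cannot be lowered (Example~\ref{ex:low}).

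Theorem~\ref{thm:varieties} is a special case of a statement about motives. An effective motive $M$ in the sense of Voevodsky has an underlying presheaf on $\Sm$ and a covariant Hodge realization $h(M)$. We write $\Gamma(h(M))$ for the complex of maps from $\R(0)$ to $h(M)$.

\begin{thm}\label{thm:motives}
For every effective motive $M$ over $\C$ there is a natural equivalence
\[
\Gamma(h(M))^\vee\simeq\map(M,\cE)\ .
\]
\end{thm}

The closest earlier result is due to Pridham, who introduced the idea of recovering real Deligne cohomology from smooth functions on $K$-theory \cite{Pri17,Pri16}. He considers $K$-theory as a presheaf on \emph{all} complex affine schemes. He shows, also for many non-commutative spaces, that smooth functions on it are dual to the fibre of the Chern character from semi-topological $K$-theory to cyclic homology. In that setting a regulator is by definition given on non-reduced parameter spaces as well, where Goodwillie's theorem relates $K$-theory to cyclic homology. A motive is only a presheaf on smooth varieties, so this infinitesimal information is not available to us. Theorem~\ref{thm:motives} says that smooth parameter varieties suffice. Its proof uses neither nilpotents nor cyclic homology.

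One half of the proof is the following holomorphic statement. Let $\Omega^p_{\alg}$ and $\Omega^p_{\an}$ be the presheaves which send $T$ to the algebraic and the analytic version of $R\Gamma(T,\Omega^p)$.

\begin{thm}\label{thm:forms}
Let $Y$ be a smooth complex variety with motive $M(Y)$, and let $\overline Y$ be a smooth compactification whose boundary $D$ is a normal crossings divisor. For every $p\geq0$ we have
\[
\map(M(Y),\Omega^p_{\alg})\simeq\map(M(Y),\Omega^p_{\an})\simeq R\Gamma(\overline Y,\Omega^p(\log D))\ .
\]
\end{thm}

Annala, Hoyois and Iwasa obtain logarithmic cohomology theories by $\A^1$-colocalization of $\mathbb{P}^1$-spectra \cite[Section~6]{AHI}. Their argument uses duality and needs $\mathbb{P}^1$ to be inverted. Theorem~\ref{thm:forms} is an effective counterpart for Hodge cohomology, valid in the plain category of presheaves.

Finally, there is an integral version. Let $\cE_{\R/\Z}(T)$ be the cohomology complex of the sheaf of smooth $\R/\Z$-valued functions on $T(\C)$.

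\begin{thm}\label{thm:integral}
For a smooth complex variety $Y$ there is a long exact sequence
\[
\dots\to\cF^1H^m(Y,\C)\xrightarrow{\Re}H^m(Y,\R/\Z)\to\Ext^m(M(Y),\cE_{\R/\Z})\to\cF^1H^{m+1}(Y,\C)\to\dots\ ,
\]
where $\Ext$ is taken in the derived category of presheaves of abelian groups on $\Sm$.
\end{thm}

The first map is the Pontryagin dual of the period map $H_m(Y,\Z)\to H_m(Y,\C)/\cF^0$, which defines integral Deligne homology. For $Y$ connected and projective and $m=0$ we recover the characters of $\Z\times\mathrm{Alb}(Y)(\C)$. Thus Theorem~\ref{thm:integral} extends the universal property of the Albanese variety to all degrees. It is an archimedean companion of the computation of $\Ext^m(M(Y),\Z/N)$ for \'etale sheaves by Suslin and Voevodsky \cite{SV}.

In Section~\ref{sec:products} we remove the additivity which is implicit in a map of spectra, and compute the whole smooth cohomology of Quillen's $Q$-construction.

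We should also say what is not proved. For varieties over number fields, the rank part of Beilinson's conjectures predicts, roughly, that all functionals on the integral part of higher $K$-theory come from unique smooth regulators. We prove nothing about this comparison. We also do not know whether `smooth' can be replaced by `continuous' in our theorems.

\paragraph{Notations and conventions}

Varieties are separated and of finite type over $\C$. We write $\PSh$ for the $\infty$-category of presheaves of spectra on $\Sm$, and $\map$ for mapping spectra. Complexes are regarded as spectra, and $(-)^\vee$ denotes the dual of a complex of real vector spaces or of a dualizable object. For $G\in\PSh$ and a presheaf of spaces $Z$ on $\Sm$ we set
\[
G(Z):=\map(\Sigma^\infty_+Z,G)\ .
\]
This applies in particular to the presheaf on $\Sm$ represented by a singular scheme. If $G$ is rational, then $\map(M,G)$ depends only on $M\otimes\Q$.

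\tableofcontents

\section{Motives as presheaves}\label{sec:motives}

In this section we collect the results on motives that we use, and we construct the map which Theorem~\ref{thm:motives} asserts to be an equivalence.

Let $\DMe$ be the presentable $\infty$-category of effective motives over $\C$. Let $\DM$ and $\MotSp$ be the $\infty$-categories of all motives and of motivic spectra. The presheaf underlying $M\in\DMe$ is $T\mapsto\map_{\DMe}(M(T),M)$, and we denote it by $M$ again. An unadorned $\map$ between such presheaves always refers to $\PSh$. The presheaf $\Q(n)^X$ underlies an effective motive for every $n\geq0$. We put $\cK_X(T):=K(X\times T)$.

\begin{enumerate}
\item[(M1)] The motives of smooth projective varieties generate $\DMe$ under colimits and shifts. The functor $\DMe\to\PSh$ preserves colimits, and its values are represented by complexes of presheaves with transfers \cite[Section~3]{Voe00}.
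\item[(M2)] If $X$ is smooth of pure dimension $d$ and $n\geq d$, then $\Q(n)^X\simeq M(X)^\vee(n)\otimes\Q$ in $\DM$. If $X$ is moreover projective, then $\Q(d)^X[2d]\simeq M(X)\otimes\Q$. This is duality together with cancellation \cite[Section~4.3]{Voe00}.
\item[(M3)] We have $\MotSp_\Q\simeq\DM_\Q$, and the rational $K$-theory spectrum corresponds to $\bigoplus_{n\in\Z}\Q(n)[2n]$ \cite[Chapters~14 and~16]{CD}. Hence $\cK_X\otimes\Q\simeq\bigoplus_{n\geq0}\Q(n)^X[2n]$ in $\PSh$.
\item[(M4)] The functor $\DMe_\Q\to\PSh$ is fully faithful. Indeed, in characteristic zero, rational effective \'etale motives with and without transfers agree \cite[Thm.~B.1]{Ay}.
\end{enumerate}

Let $\cA(T)=\bigoplus\cA^{p,q}(T)$ be the complex of smooth complex forms on $T(\C)$, with real part $\cA_\R(T)$. Let $A_{\log}(T)\subseteq\cA(T)$ be Burgos' complex of forms with logarithmic singularities at infinity \cite{Bur94}. It is a presheaf of real mixed Hodge complexes \cite[Section~3]{BNT}. The inclusion into $\cA(T)$ is a quasi-isomorphism which respects real structures and Hodge filtrations $\cF$. It is an equality for projective $T$.

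Let $\Hdg$ be the Ind-completion of the bounded derived $\infty$-category of real mixed Hodge structures. By \cite[Prop.~6.1]{BNT} there is a symmetric monoidal, colimit preserving functor $\wA\colon\MotSp\to\Hdg$ which sends a smooth variety $T$ to $A_{\log}(T)^\vee$.

\begin{definition}
We let $h\colon\PSh\to\Hdg$ be the composition of $\wA$ with the canonical functor $\PSh\to\MotSp$. For $V\in\Hdg$ we put $\Gamma(V):=\map_{\Hdg}(\R(0),V)$, a complex of real vector spaces.
\end{definition}

Both $h$ and $\Gamma$ preserve colimits. Since $\Hdg$ is rational, (M3) and (M4) show that $h$ of the presheaf underlying a motive is $\wA$ of that motive. Together with (M2) this gives
\begin{equation}\label{eq:h}
h(M(Y))\simeq A_{\log}(Y)^\vee\ ,\qquad
h(\Q(n)^X)\simeq A_{\log}(X)(n)\quad\text{for }n\geq\dim X\ .
\end{equation}
A section of $M\in\PSh$ over the point is a map from the presheaf represented by the point. So $h$ induces a map
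\begin{equation}\label{eq:regM}
\reg\colon M(\Spec\C)\to\Gamma(h(M))\ .
\end{equation}
In \cite[Section~7]{BNT} Beilinson's regulator is identified with the map induced by $\wA$, for a suitable identification of $\wA(\Q(n))$ with $\R(n)$. We fix this identification. Then \eqref{eq:regM} is Beilinson's regulator \eqref{eq:reg} for $M=\Q(n)^X$ and $n\geq\dim X$.

\begin{construction}
We define the presheaves of complexes
\[
\cD:=\Cone\big(iA_{\log,\R}\to A_{\log}/\cF^1\big)\ ,\qquad
\cD_{\an}:=\Cone\big(i\cA_\R\to\cA^{0,\bullet}\big)\ .
\]
Up to a shift these are the real Deligne--Beilinson complex and the analytic real Deligne complex of weight one. There are maps
\begin{equation}\label{eq:two}
\cD\to\cD_{\an}\to\cE\ .
\end{equation}
The first comes from the inclusion of logarithmic forms. The second takes the real part of the component in $\cA^{0,0}$.
\end{construction}

\begin{lemma}\label{lem:dual}
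For $M\in\PSh$ there is a natural equivalence $\Gamma(h(M))^\vee\simeq\map(M,\cD)$. The resulting map
\begin{equation}\label{eq:comparison}
\Gamma(h(M))^\vee\to\map(M,\cE)\ ,
\end{equation}
followed by evaluation at the point, is composition with \eqref{eq:regM}.
\end{lemma}

\begin{proof}
Both sides of the asserted equivalence send colimits to limits. It therefore suffices to compare them, naturally, on smooth varieties.

Let $V$ be a bounded complex of real mixed Hodge structures, with weight filtration $\cW$. Let $\Gamma'(V)$ be the fibre of $\Im\colon\cF^0V_\C\to V_\R$. Then $\Gamma(V)\simeq\Gamma'(\cW_0V)$, see \cite{Bei} or \cite[Section~2]{BNT}. So $\Gamma(V)\to\Gamma'(V)$ is an equivalence if the cohomology of $V$ has weights $\leq0$. This is the case for $V\simeq A_{\log}(T)^\vee$.

Put $A:=V^\vee$. The pairing $(a,v)\mapsto\Re\langle a,v\rangle$ identifies the real dual of $\cF^0V_\C$ with $A_\C/\cF^1$. The transpose of $\Im$ is then the map $A_\R\to A_\C/\cF^1$ given by $a\mapsto-ia$. Hence
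\[
\Gamma'(V)^\vee\cong\Cone(iA_\R\to A_\C/\cF^1)\ .
\]
This isomorphism is natural and both sides preserve quasi-isomorphisms, so it passes to the derived $\infty$-category. It gives $\Gamma(A_{\log}(T)^\vee)^\vee\simeq\cD(T)$ naturally in $T$.

By naturality in $M$, the last assertion only needs to be checked for the presheaf represented by the point. There it says that pairing with $1$ is the map $\Re\colon\C/i\R\to\R$.
\end{proof}

It remains to show that $\map(M,-)$ inverts both maps in \eqref{eq:two} if $M$ is a motive. We treat the second map in Section~\ref{sec:transfers} and the first in Section~\ref{sec:hartogs}.

\section{Transfers and forms of mixed type}\label{sec:transfers}

The trace of $|\lambda|^2$ along the double cover $s=\lambda^2$ is $2|s|$, which is not smooth. The goal of this section is to deduce from this the following vanishing in all degrees. Homotopy invariance plays no role in it.

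\begin{proposition}\label{prop:mixed}
If $F$ is a complex of presheaves with transfers on $\Sm$ and $p,q\geq1$, then $\map(F,\cA^{p,q})\simeq0$.
\end{proposition}

By partitions of unity, $\cA^{p,q}$ satisfies Zariski descent as a presheaf of spectra. So it is right Kan extended from smooth affine varieties, and the mapping spectrum may be computed there. Until the end of the proof all varieties $T$ are affine.

\begin{construction}\label{con:R}
Let $S:=\Spec\C[s]$ and $S':=\Spec\C[\lambda]$, with $S'\to S$ given by $s=\lambda^2$. For a smooth affine variety $T$ let $R(T)$ be the Weil restriction of $T\times S'$ along $S'\to S$. Its points in an $S$-scheme $U$ are the morphisms $U\times_SS'\to T$. It is affine and smooth over $S$ \cite[Section~7.6]{BLR}. Put $R'(T):=R(T)\times_SS'$. Then $R$ and $R'$ are endofunctors of the category of smooth affine varieties. We have natural transformations
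\[
e\colon R'(T)\to T\ ,\qquad\pi\colon R'(T)\to R(T)\ ,\qquad\sigma\colon R'(T)\to R'(T)\ ,
\]
namely the universal morphism, the projection, and the involution $\lambda\mapsto-\lambda$.

For $T=\A^N$ the points of $R(T)$ are the triples $(z,v,s)$ with $z,v\in\A^N$, and $e=z+\lambda v$. A closed embedding $T\subseteq\A^N$ induces a closed embedding $R'(T)\subseteq R'(\A^N)$ whose equations involve $\lambda$ only through $\lambda^2$. The fibre of $R'(T)$ over $\lambda=0$ is the tangent bundle $\Tan(T)$. Along this fibre there is a natural vector field $\partial_\lambda$ tangent to $R'(T)$. It is characterized by $d\lambda(\partial_\lambda)=1$ and the first of the following identities, which hold at a point $(z,v)\in\Tan(T)$:
\begin{equation}\label{eq:vector}
d\pi(\partial_\lambda)=0\ ,\qquad de(\partial_\lambda)=v\ ,\qquad d(e\sigma)(\partial_\lambda)=-v\ .
\end{equation}
\end{construction}

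\begin{lemma}\label{lem:theta}
For $p,q\geq1$ there is a linear map $\Theta\colon\cA^{p,q}(R'(T))\to\cA^{p,q}(T)$, natural in $T$, such that
\[
\Theta\pi^*=0\ ,\qquad\Theta e^*=\Theta\sigma^*e^*=\id\ .
\]
\end{lemma}

\begin{proof}
We first define a natural map $\Xi\colon\cA^{p-1,q-1}(\Tan(T))\to\cA^{p,q}(T)$. Let $z_j$ be local holomorphic coordinates on $T$, and let $v_j$ be the induced fibre coordinates. Write a form on $\Tan(T)$ as
\[
\beta=\sum_{I,J}\beta_{IJ}(z,v)\,dz_I\wedge d\bar z_J+\beta'\ ,
\]
where each term of $\beta'$ contains some $dv_j$ or $d\bar v_j$. We set
\[
\Xi\beta:=\sum_{j,k,I,J}\frac{\partial^2\beta_{IJ}}{\partial v_j\,\partial\bar v_k}(z,0)\;dz_j\wedge d\bar z_k\wedge dz_I\wedge d\bar z_J\ .
\]
We check that this commutes with pull-back along a holomorphic map $z=f(w)$, which also shows that it is independent of the coordinates. If $u_a$ are the fibre coordinates belonging to $w_a$, then
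\[
v_j=\sum_a\frac{\partial f_j}{\partial w_a}u_a\ ,\qquad
dv_j=\sum_a\frac{\partial f_j}{\partial w_a}du_a+\eta_j\ ,\qquad
\eta_j:=\sum_{a,b}\frac{\partial^2f_j}{\partial w_a\partial w_b}u_a\,dw_b\ .
\]
For $\beta-\beta'$ the claim is the chain rule. Each term in the pull-back of $\beta'$ which is free of $du$ and $d\bar u$ has a factor $\eta_j$ or $\bar\eta_j$. Consider the first case, the second being conjugate. The factor $\eta_j$ vanishes at $u=0$ and is holomorphic in $u$. So the term can contribute to $\Xi$ only if the derivative $\partial/\partial u_a$ falls on $\eta_j$. The contribution is then a multiple of
\[
\sum_{a,b}\frac{\partial^2f_j}{\partial w_a\partial w_b}\,dw_a\wedge dw_b=0\ .
\]

Now we define
\[
\Theta\omega:=\frac{1}{pq}\;\Xi\Big(\big(\iota_{\bar\partial_\lambda}\iota_{\partial_\lambda}\omega\big)\big|_{\Tan(T)}\Big)\ ,
\]
where $\iota$ denotes contraction and $\bar\partial_\lambda$ is the conjugate vector field. By \eqref{eq:vector} we have $\Theta\pi^*=0$. Let $\alpha\in\cA^{p,q}(T)$. For both $\omega=e^*\alpha$ and $\omega=\sigma^*e^*\alpha$, the form to which $\Xi$ is applied is
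\[
\sum_{j,k}v_j\bar v_k\,\iota_{\partial/\partial\bar z_k}\iota_{\partial/\partial z_j}\alpha\ ,
\]
since in the second case the two signs cancel. Its image under $\Xi$ is
\[
\sum_{j,k}dz_j\wedge d\bar z_k\wedge\iota_{\partial/\partial\bar z_k}\iota_{\partial/\partial z_j}\alpha
=q\sum_jdz_j\wedge\iota_{\partial/\partial z_j}\alpha=pq\,\alpha\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
The morphism $\pi$ is finite and flat of degree two, and its naturality squares are cartesian. Hence the transfer $\pi_*\colon F(R'(T))\to F(R(T))$ is natural in $T$. The cycle of $R'(T)\times_{R(T)}R'(T)$ is the sum of the diagonal and the graph of $\sigma$. Therefore
\[
\pi^*\pi_*=\id+\sigma^*\ .
\]
Let $x\colon F\to\cA^{p,q}[m]$ be a map of presheaves of spectra. Precomposition with $R$ and $R'$ gives maps $x_R$ and $x_{R'}$. Since $e$, $\sigma$ and $\pi$ are natural transformations of endofunctors, the maps $x$, $x_R$, $x_{R'}$ commute up to homotopy with the corresponding pull-backs. In the homotopy category of presheaves we get
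\[
2x=\Theta(\id+\sigma^*)e^*x
=\Theta\,x_{R'}(\id+\sigma^*)e^*
=\Theta\,x_{R'}\,\pi^*\pi_*e^*
=\Theta\,\pi^*x_R\,\pi_*e^*=0\ .
\]
The target is rational, so $x=0$.
\end{proof}

\begin{corollary}\label{cor:pluri}
If $F$ is a complex of presheaves with transfers, then $\map(F,\cD_{\an})\to\map(F,\cE)$ is an equivalence.
\end{corollary}

\begin{proof}
There is an exact sequence of presheaves of complexes
\[
0\to\cN\to i\cA_\R\to\cA^{0,\bullet}\xrightarrow{\Re}\cE\to0\ ,
\]
where $\cN^k$ consists of the purely imaginary $k$-forms whose components of type $(k,0)$ and $(0,k)$ vanish. So the fibre of $\cD_{\an}\to\cE$ is $\cN[1]$. Each $\cN^k$ is a direct summand of a finite sum of presheaves $\cA^{p,q}$ with $p,q\geq1$. By Proposition~\ref{prop:mixed} we have $\map(F,\cN/\cN^{\geq k})\simeq0$ for all $k$. Finally, $\cN$ is the limit of the tower $\cN/\cN^{\geq k}$, because this tower is eventually constant on each variety.
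\end{proof}

\section{A Hartogs principle for motives}\label{sec:hartogs}

In this section we show that, for a large class of cohomology theories, maps from a motive only see the values of the theory on projective varieties.

\begin{definition}
A presheaf $G\in\PSh$ is \emph{admissible} if the following holds.
\begin{enumerate}
\item We have $G(\emptyset)\simeq0$, and $G$ sends elementary Nisnevich squares and blow-up squares with smooth centre to cartesian squares.
\item There is an integer $c_0$ with the following property. For every $T\in\Sm$ and every closed $Z\subseteq T$ of codimension $\geq c$, the fibre of $G(T)\to G(T\setminus Z)$ has homotopy groups only in degrees $\leq c_0-c$.
\end{enumerate}
\end{definition}

The cofibre of a map between admissible presheaves is admissible.

\begin{thm}\label{thm:hartogs}
Let $G$ be an admissible presheaf which vanishes on smooth projective varieties. Then $\map(\cK_X,G)\simeq0$ for every smooth projective $X$. If $G$ is moreover rational, then $\map(M,G)\simeq0$ for every effective motive $M$.
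\end{thm}

\begin{remark}
It is known that certain non-proper smooth stacks, for example quotients of projective varieties by reductive groups, have the Hodge theory of proper varieties \cite{Tel,KP}. The next proposition is a statement of this kind for the stacks of flags of coherent sheaves, which are in general singular. Its proof needs no stability conditions. Spaces of surjections from a large fixed sheaf are also the basis of semi-topological $K$-theory \cite{FW}.
\end{remark}

Fix $G$ as in the theorem and a smooth projective variety $X$, not necessarily connected, with an ample line bundle $\cO(1)$. For $r\geq1$ let $\cM_r(T)$ be the groupoid of chains of surjections
\[
E_1\twoheadrightarrow E_2\twoheadrightarrow\dots\twoheadrightarrow E_r
\]
of coherent sheaves on $X\times T$ which are flat over $T$. Let $\cM_0$ be the point.

\begin{proposition}\label{prop:flags}
We have $G(\cM_r)\simeq0$ for all $r\geq0$.
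\end{proposition}

\begin{proof}
We may assume $r\geq1$. For $N\geq1$ put $V_N:=\bigoplus_{1\leq a,b\leq N}\cO(-a)$, with the obvious projections $V_{N+1}\to V_N$. Let $\cH(T)$ be the groupoid of pairs $(E_\bullet,\phi)$ with $E_\bullet\in\cM_r(T)$ and
\[
\phi\in\colim_N\Hom_{X\times T}(V_N,E_1)=\bigoplus_{a,b\geq1}H^0(X\times T,E_1(a))\ .
\]
Let $\cU\subseteq\cH$ be the subpresheaf on which $\phi$ is surjective. The projection $\cH\to\cM_r$ has the section $\phi=0$. Thus $G(\cM_r)$ is a retract of $G(\cH)$. We show that $G(\cU)\simeq0$ and that $G(\cH)\to G(\cU)$ is an equivalence.

\medskip
\noindent\textbf{Step 1.}
For fixed $N$, the chains $V_N\twoheadrightarrow E_1\twoheadrightarrow\dots\twoheadrightarrow E_r$ of $T$-flat quotients are classified by an iterated Quot scheme. This is a disjoint union of projective schemes, indexed by Hilbert polynomials. Hence $\cU$ is a filtered colimit of presheaves represented by projective schemes. By Lemma~\ref{lem:projective} we get $G(\cU)\simeq0$.

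\medskip
\noindent\textbf{Step 2.}
By Lemma~\ref{lem:basechange} it suffices to show that $G$ inverts the base change $\cU_T\to\cH_T$ along any map $T\to\cM_r$ with $T\in\Sm$. Let $E_\bullet$ be the corresponding chain. Choose $a_0\geq1$ such that for all $a\geq a_0$ the restrictions of $E_1(a)$ to the fibres of $\mathrm{pr}\colon X\times T\to T$ are globally generated and have no higher cohomology. For these $a$ the sheaf $\mathrm{pr}_*E_1(a)$ is locally free, and its formation commutes with base change.

Separating the components of $\phi$ with $a<a_0$ from the others, we obtain $\cH_T=\cH'\times_T\cH''$. We apply Lemma~\ref{lem:basechange} again, now over $\cH'$. So let $T'\in\Sm$, and let $T'\to\cH'$ be a map, given by a map to $T$ and components $\phi'$. The base change of $\cH_T$ is $\colim_NW_N$, where $W_N$ is the total space of the pull-back to $T'$ of the vector bundle
\[
\bigoplus_{a_0\leq a\leq N,\ 1\leq b\leq N}\mathrm{pr}_*E_1(a)\ .
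\]
In particular $W_N$ is smooth. The base change of $\cU_T$ is $\colim_NU_N$, where $U_N\subseteq W_N$ is the locus of those $\phi''$ for which $\phi'+\phi''$ is surjective. This locus is open because $X$ is proper.

\medskip
\noindent\textbf{Step 3.}
Let $t$ be a point of $T'$, and let $\rho$ be the rank of $\mathrm{pr}_*E_1(a_0)$ at its image in $T$. For $N\geq\max(a_0,\rho)$ the components of $\phi''$ with $a=a_0$ form a $\rho\times N$ matrix. If this matrix has rank $\rho$, then $\phi'+\phi''$ is surjective, by global generation. The matrices of smaller rank have codimension at least $N-\rho+1$. Since $\rho$ is bounded, the codimension of $W_N\setminus U_N$ in $W_N$ tends to infinity with $N$.

By admissibility, for every $k$ and all large $N$ the fibre of $G(W_N)\to G(U_N)$ has homotopy only in degrees $\leq-k$. This property is preserved by limits. So $\lim_NG(W_N)\to\lim_NG(U_N)$ is an equivalence, as required.
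\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hartogs}]
The presheaves $M$ with $\map(M,G)\simeq0$ are closed under colimits, shifts and retracts.

The $T$-flat coherent sheaves on $X\times T$ form an exact category, in which every surjection is admissible. Pull-back in $T$ is exact on it. Every object has a finite resolution by vector bundles, since $X\times T$ is smooth. By the resolution theorem \cite[\S4]{Qui} the $K$-theory of this category is $\cK_X(T)$, naturally in $T$. The groupoid of $r$-simplices of its $S_\bullet$-construction \cite{Wal} is $\cM_r(T)$. Thus
\[
B_X:=\Omega^\infty\Sigma\cK_X\simeq\colim_{[r]\in\Delta^{op}}\cM_r\ ,
\]
and Proposition~\ref{prop:flags} gives $G(B_X)\simeq0$. The power $B_X^j$ is the same construction for the disjoint union of $j$ copies of $X$. So $G(B_X^j)\simeq0$ for all $j\geq0$.

The spectra $\cK_X(T)$ are connective. Hence $\Omega^\infty\Sigma^{k+1}\cK_X$ is the $k$-fold bar construction of $B_X$, which is a colimit of powers of $B_X$. Since
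\[
\cK_X\simeq\colim_{k\geq1}\,\Sigma^{-k}\Sigma^\infty\Omega^\infty\Sigma^k\cK_X\ ,
\]
we conclude that $\map(\cK_X,G)\simeq0$.

By (M2) and (M3), for connected $X$ the presheaf $M(X)\otimes\Q$ is a retract of $\cK_X\otimes\Q$. So for rational $G$ we have $\map(M(X),G)\simeq0$, and (M1) finishes the proof.
\end{proof}

We apply this to sheaves of forms. We realize $\Omega^p_{\an}$ by the Dolbeault complex $\cA^{p,\bullet}$, and we put $\Omega^p_{\log}:=(\Gr^p_\cF A_{\log})[p]$. By \cite{Bur94} the complex $\Omega^p_{\log}(Y)$ computes $R\Gamma(\overline Y,\Omega^p(\log D))$. We have natural maps
\begin{equation}\label{eq:three}
\Omega^p_{\log}\to\Omega^p_{\an}\leftarrow\Omega^p_{\alg}\ .
\end{equation}

\begin{lemma}\label{lem:admissible}
The three presheaves in \eqref{eq:three} are admissible.
\end{lemma}

\begin{proof}
Singular cohomology has Mayer--Vietoris sequences for both kinds of squares, and $H^j_Z(T(\C),\R)=0$ for $j<2c$. The functor $\Gr^p_\cF$ commutes with taking cohomology of mixed Hodge complexes \cite{Del}. This settles the case of $\Omega^p_{\log}$.

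Coherent cohomology satisfies Nisnevich descent. So does its analytic version, since \'etale maps are local isomorphisms. Let $b\colon\widetilde T\to T$ be the blow-up along a smooth centre $Z$, with exceptional divisor $E$. Then
\[
\Omega^p_T\to Rb_*\Omega^p_{\widetilde T}\oplus\Omega^p_Z\to Rb_*\Omega^p_E
\]
is a fibre sequence of complexes of sheaves on $T$ \cite[Prop.~3.3]{GN}. By GAGA for the proper map $b$, it remains one analytically. Finally, let $Z\subseteq T$ be closed of codimension $\geq c$. The restriction
\[
H^j(T,\Omega^p)\to H^j(T\setminus Z,\Omega^p)
\]
is bijective for $j\leq c-2$. In the algebraic case this is the vanishing of local cohomology below the depth, and in the analytic case it is Scheja's extension theorem \cite{Sch}.
\end{proof}

\begin{corollary}\label{cor:log}
For every effective motive $M$, the functor $\map(M,-)$ inverts both maps in \eqref{eq:three}.
\end{corollary}

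\begin{proof}
The cofibres of the two maps are rational and admissible. They vanish on smooth projective varieties, the second one by GAGA. So Theorem~\ref{thm:hartogs} applies.
\end{proof}

\section{The regulator}\label{sec:regulator}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:motives}]
The inclusion $A_{\log,\R}\to\cA_\R$ is a quasi-isomorphism. So the cofibre of $\cD\to\cD_{\an}$ is the cofibre of $\Omega^0_{\log}\to\Omega^0_{\an}$. Lemma~\ref{lem:dual}, Corollary~\ref{cor:log} and Corollary~\ref{cor:pluri} give the three equivalences
\[
\Gamma(h(M))^\vee\simeq\map(M,\cD)\simeq\map(M,\cD_{\an})\simeq\map(M,\cE)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
We apply Theorem~\ref{thm:motives} to $M=\Q(n)^X[i]$. By \eqref{eq:h} we have
\[
\pi_0\Gamma(h(M))\cong\pi_0\Gamma(A_{\log}(X)(n)[i])=H^i_{\abs}(X,\R(n))\ .
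\]
The description of the induced homomorphism is the last assertion of Lemma~\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
By Corollary~\ref{cor:log} it suffices to compute $\map(M(Y),\Omega^p_{\log})$. The functor $\map(-,\Omega^p_{\log})$ sends colimits to limits, and on varieties it is an exact functor of the Hodge realization. So it factors through $h$. By \eqref{eq:h} the functor $h$ inverts the canonical map $\Sigma^\infty_+Y\to M(Y)$. Hence $\map(M(Y),\Omega^p_{\log})\simeq\Omega^p_{\log}(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
In this proof all maps are $\Z$-linear, which makes no difference for rational targets. For an abelian group $\Lambda$ write $\Lambda_B(T):=R\Gamma(T(\C),\Lambda)$. Then $\cE_{\R/\Z}$ is the cofibre of $\Z_B\to\cE$. We have
\[
\cD\simeq\Cone\big(iA_{\log,\R}\oplus\cF^1A_{\log}\to A_{\log}\big)
\simeq\Cone\big(\cF^1A_{\log}\xrightarrow{\Re}A_{\log,\R}\big)\ ,
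\]
and the composition $\R_B\simeq A_{\log,\R}\to\cD\to\cE$ is the canonical map. Let $\cD_\Z$ be the cofibre of $\Z_B\to\cD$. It is thus the cofibre of $\Re\colon\cF^1A_{\log}\to(\R/\Z)_B$.

By the proof of Theorem~\ref{thm:motives}, the map $\cD_\Z\to\cE_{\R/\Z}$ becomes an equivalence after applying $\map_\Z(M(Y),-)$. The restriction $\map_\Z(M(Y),G)\to G(Y)$ is an equivalence for $G=\cD$, by Lemma~\ref{lem:dual} and \eqref{eq:h}. It is an equivalence for $G=\Z_B$ by Lemma~\ref{lem:betti}. Hence
\[
\map_\Z(M(Y),\cE_{\R/\Z})\simeq\cD_\Z(Y)\ ,
\]
and we take the long exact sequence of this cofibre.
\end{proof}

\begin{example}
The two halves of the proof are visible in degree zero. The maps from $\Z[\mathbb{G}_m]$ to $\cE$ are all smooth functions on $\C^\times$. Only pluriharmonic ones can extend to the free presheaf with transfers $\Z_{tr}(\mathbb{G}_m)$. Those which extend to the motive $M(\mathbb{G}_m)$ are the functions $a+b\log|z|$.

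For $n\geq1$ we have $\Gamma(\R(n))\simeq\R[-1]$. So the $K$-theory of the point has, up to scalars, one smooth regulator in each degree $2n-1$, and none in positive even degrees. This agrees with van Est's theorem, which we have not used.
\end{example}

\begin{example}\label{ex:low}
Theorem~\ref{thm:motives} computes $\Reg^i(X,n)$ for all $n\geq0$ in terms of $h(\Q(n)^X)$. For $n<\dim X$ this need not be $A_{\log}(X)(n)$. If $X$ is a projective K3 surface, then $\Q(1)^X[2]$ is the sum of $\Q(1)[2]$ and the constant motive $\NS(X)\otimes\Q$. Hence
\[
\Reg^2(X,1)\cong\Hom(\NS(X),\R)\ ,
\]
whereas $H^2_{\abs}(X,\R(1))$ has dimension $20$. So Theorem~\ref{thm:varieties} fails in general for $n=d-1$.
\end{example}

\section{Products and non-additive cocycles}\label{sec:products}

A map of spectra to $\cE$ is in particular additive. In this section we compute smooth cohomology without this requirement. The tool is a K\"unneth formula, in which $\otimes$ denotes the objectwise tensor product of presheaves and not the tensor product of motives.

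\begin{proposition}\label{prop:kuenneth}
For effective motives $M_1,\dots,M_k$, multiplication of functions induces an equivalence
\[
\big(\Gamma(h(M_1))\otimes_\R\dots\otimes_\R\Gamma(h(M_k))\big)^\vee\simeq\map(M_1\otimes\dots\otimes M_k,\cE)
\]
which is compatible with permutations of the factors.
\end{proposition}

\begin{proof}
The map is defined for all presheaves, by extension along colimits from
\[
\cD(T_1)\otimes_\R\dots\otimes_\R\cD(T_k)\to\cE(T_1\times\dots\times T_k)\ .
\]
Here we use that each $\cD(T_j)$ has finite-dimensional total cohomology. In particular the map is symmetric.

Fix $P\in\Sm$ and consider the nuclear Fr\'echet space $V:=\cE(P)$. We claim that for every effective motive $M$ the map
\begin{equation}\label{eq:param}
\Hom_\R(\Gamma(h(M)),V)\simeq\map(M,\cD\otimes_\R V)\to\map(M,\cE(P\times-))
\end{equation}
is an equivalence. The map of targets factors as
\[
\cD\otimes_\R V\to\cD_{\an}\hotimes V\to\cE\hotimes V=\cE(P\times-)\ ,
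\]
where the completed tensor product consists of forms depending smoothly on a parameter in $P(\C)$. The operator $\Theta$ acts on such forms. So the proofs of Proposition~\ref{prop:mixed} and Corollary~\ref{cor:pluri} show that $\map(M,-)$ inverts the second map.

For the first map we use that $-\hotimes V$ preserves short exact sequences of Fr\'echet spaces, by nuclearity. Let $C$ be a complex of Fr\'echet spaces such that $H^j(C)$ and $H^{j+1}(C)$ have finite dimension. Then the boundaries in degrees $j$ and $j+1$ are closed, and therefore
\[
H^j(C)\otimes_\R V\cong H^j(C\hotimes V)\ .
\]
Applied to de Rham complexes, this identifies the cofibre of the first map with the cofibre $G$ of $\Omega^0_{\log}\otimes_\R V\to\cA^{0,\bullet}\hotimes V$. Applied to the Dolbeault complexes of projective varieties, it shows that $G$ vanishes on them. Applied to the total Dolbeault complexes of descent squares and to the cones of the restrictions to $T\setminus Z$, it shows, with Lemma~\ref{lem:admissible}, that $G$ is admissible. So the claim follows from Theorem~\ref{thm:hartogs}.

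The map \eqref{eq:param} is natural in $P$. Thus the internal mapping object from $M$ to $\cE$ is $\Hom_\R(\Gamma(h(M)),\cE)$. For every $N\in\PSh$ we obtain
\[
\map(N\otimes M,\cE)\simeq\Hom_\R\big(\Gamma(h(M)),\map(N,\cE)\big)\ ,
\]
and the proposition follows by induction on $k$.
\end{proof}

For any smooth variety $X$ we again write $B_X:=\Omega^\infty\Sigma\cK_X$. This is the presheaf which sends $T$ to the classifying space of Quillen's $Q$-construction on vector bundles over $X\times T$. We regard $\cE(B_X)$ as its complex of smooth cochains.

\begin{thm}\label{thm:unstable}
For every smooth complex variety $X$ there is an equivalence
\[
\cE(B_X)\simeq\Sym_\R\big(\Gamma(h(\cK_X))[1]\big)^\vee\ .
\]
In particular, if $X$ is a curve, then the smooth cohomology of $B_X$ is dual to the free graded commutative algebra on the spaces $H^{2n-m}_{\abs}(X,\R(n))$, placed in degree $m+1$.
\end{thm}

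\begin{proof}
Put $M:=\Sigma\cK_X\otimes\Q$, which is an effective motive by (M3). Consider the presheaf of commutative ring spectra $C:=\Sigma^\infty_+B_X\otimes\Q$. The spaces $B_X(T)$ are connected infinite loop spaces. Hence $\pi_*C(T)$ is the free graded commutative algebra on the Hurewicz image of $\pi_*M(T)$.

Multiplication by $2$ on $\cK_X$ induces an endomorphism $\psi$ of $C$ which acts by $2^k$ on the $k$-th symmetric power. Let $C_1$ be the fibre of the map from $C$ to the telescope of $\psi-2$. Its homotopy groups are the Hurewicz images, so the counit $C\to M$ restricts to an equivalence $C_1\simeq M$. We obtain a map of presheaves $M\to C$, and its multiplicative extension $\Sym_\Q(M)\to C$ is an equivalence. Therefore
\[
\cE(B_X)\simeq\prod_{k\geq0}\map(M^{\otimes k},\cE)^{h\Sigma_k}\ ,
\]
and we apply Proposition~\ref{prop:kuenneth}.

If $X$ is a curve, then \eqref{eq:h} covers all weights $n\geq1$. The motive $\Q(0)^X$ is constant with value $H^0(X,\Q)$, and $H^*_{\abs}(X,\R(0))$ is $H^0(X,\R)$ in degree zero. This gives the last assertion.
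\end{proof}

\appendix

\section{Descent for presheaves on smooth varieties}

We collect three standard facts in the form in which they were used above.

\begin{lemma}\label{lem:basechange}
Let $G\in\PSh$, and let $Z'\to Z$ be a map of presheaves of spaces over a presheaf $B$. Assume that $G$ inverts $Z'\times_BT\to Z\times_BT$ for every $T\in\Sm$ and every map $T\to B$. Then $G$ inverts $Z'\to Z$.
\end{lemma}

\begin{proof}
The presheaf $B$ is the colimit of the varieties mapping to it. Colimits of presheaves commute with base change, and $G$ sends them to limits.
\end{proof}

\begin{lemma}\label{lem:projective}
An admissible presheaf $G$ which vanishes on smooth projective varieties vanishes on all projective schemes.
\end{lemma}

\begin{proof}
In characteristic zero, the Nisnevich squares and the smooth blow-up squares generate the restriction of the cdh-topology to $\Sm$. A presheaf of spectra with the Mayer--Vietoris property for these squares inverts all local equivalences for that topology. Both results are due to Voevodsky \cite{Voe10}; see also \cite[Ex.~3.2 and Thm.~3.4]{CHSW}. By resolution of singularities, every cdh-cover is refined by one consisting of smooth varieties. So restriction from all schemes of finite type to $\Sm$ preserves cdh-local equivalences. It follows that $Z\mapsto G(Z)$ sends all abstract blow-up squares to cartesian squares.

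We now use induction on the dimension of a projective scheme $Z$, starting with the empty scheme. We may assume that $Z$ is reduced, since this does not change the presheaf on $\Sm$. Choose a projective resolution $Z'\to Z$ which is an isomorphism outside the singular locus $W$, and let $W'$ be the preimage of $W$. Then $G$ vanishes on $Z'$ by assumption, and on $W$ and $W'$ by induction. Hence it vanishes on $Z$.
\end{proof}

\begin{lemma}\label{lem:betti}
For $Y\in\Sm$ the restriction $\map_\Z(M(Y),\Z_B)\to\Z_B(Y)$ is an equivalence.
\end{lemma}

\begin{proof}
The canonical map factors as
\[
\Z[Y]\to\Z_{tr}(Y)\to C_*\Z_{tr}(Y)\to M(Y)\ ,
\]
where $C_*$ is the Suslin complex. The first map is a local isomorphism for the $h$-topology, because a finite correspondence becomes a linear combination of graphs after an alteration of its source \cite{SV}. The second map is an $\A^1$-equivalence, and the third is a Nisnevich-local equivalence \cite[Section~3.2]{Voe00}. Singular cohomology is $\A^1$-invariant, and it satisfies hyperdescent for the $h$-topology by cohomological descent \cite{Del}. This descent passes to $\Sm$, since every variety has an $h$-cover by smooth ones. So $\Z_B$ inverts all three maps.
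\end{proof}

\end{document}
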